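\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\av#1{\overline{#1}}
\def\str#1{\langle#1\rangle}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\ptl{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphism towers of relatively free groups]
{Unipotent automorphisms and the automorphism towers of relatively free groups}
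\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Unipotent automorphisms}

The {\it automorphism tower} of a group $G$ is the sequence $G,$ $\Aut G,$
$\Aut(\Aut G),\ldots$ It stops at $\Aut G$ when this group is {\it complete},
that is, has trivial center and no outer automorphisms. In the 1970s Baumslag
conjectured that various finitely generated relatively free groups, among them
free groups and free nilpotent groups, have very short towers (see the
introduction to \cite{To:nil}). Dyer and Formanek confirmed this for free groups
\cite{DFo0} and for free nilpotent groups of class two \cite{DFo2}. They also
proved that $\Aut(F/R')$ is complete if $F$ is free of finite rank $n\ge2,$ the
subgroup $R\le F'$ is characteristic, and $F/R$ is residually torsion-free
nilpotent \cite{DFo}. Tolstykh obtained the analogues in infinite rank
\cite{To:Towers,To:nil,To:small}, keeping in the last case the same assumption
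on $F/R.$ Free Burnside groups of large odd exponent were treated by Atabekyan
\cite{At}, and free nilpotent groups of finite rank and arbitrary class by
Kassabov \cite{Kas}.

We study here the groups $F/\gamma_{c+1}(R),$ where $F$ is free of rank at least
three, $R$ is fully invariant and $c\ge1.$ There are two main results.

The first one removes the assumption on $F/R$ from the theorems of
Dyer--Formanek and Tolstykh: {\it the group $\Aut(F/\gamma_{c+1}(R))$ is
complete for every fully invariant $R\le F'$ and every $c\ge1,$ in every finite
or infinite rank $\ge3$} (Theorem \ref{MR1} and Corollary \ref{Cor1}). The group
$F/R$ may have torsion, and its group ring may have zero divisors and nontrivial
units. The theorem covers all non-nilpotent free polynilpotent groups of these
ranks, and it also applies to many quotients $F/R$ of finite exponent.

The second one concerns $R=F$ and shows that Baumslag's conjecture is false for
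free nilpotent groups: {\it if $G$ is free nilpotent of finite rank $n\ge3$ and
class $c\equiv n+1\pmod{2n},$ then the groups $\Aut G,$ $\Aut(\Aut G),\ldots$
are pairwise non-isomorphic} (Theorem \ref{MR2}). The smallest example has rank
three and class four. The abstract of \cite{Kas} states that the tower of a
finitely generated free nilpotent group stabilizes after finitely many steps. Our
theorem shows that this cannot hold without a restriction on the rank and the
class. No result of \cite{Kas} is used below.

For the first theorem we follow \cite{DFo,To:small} in using Burnside's
criterion: if $G$ is centerless and $\Inn G$ is characteristic in $\Aut G,$ then
$\Aut G$ is complete \cite[\S13.5]{Rob}. As in \cite{DFo}, we begin by
identifying a nilpotent radical, and as in \cite{To:small}, we arrive at
automorphisms acting on $R/R'$ as units of $\Z[F/R].$ In \cite{To:small} these
automorphisms are recognized by the cardinality of their conjugacy classes, which
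is possible only in infinite rank. We recognize them by the fact that they
commute with the automorphisms acting unipotently on $R/R'.$

\medskip
In the first two sections $F$ is a free group with a basis $\cX,$ and $R\ne1$ is
a fully invariant subgroup of $F.$ We put
$$
Q=F/R,\qquad G=F/\gamma_{c+1}(R),\qquad B=R/\gamma_{c+1}(R),\qquad \Gamma=\Aut G.
$$
Thus $G$ is relatively free and $B$ is a verbal subgroup of $G.$ For
$\cY\subseteq\cX$ let $Q_{\cY}$ be the subgroup of $Q$ generated by the image of
$\cY.$ We assume that
\begin{equation}\label{Hyp}
Q_{\cY}\text{ is infinite for some finite $\cY\subseteq\cX$ with }
|\cX\setminus\cY|\ge2 .
\end{equation}
This does not depend on the basis, and it holds whenever $|\cX|\ge3$ and
$R\le F'.$ By permuting $\cX,$ one can make $\cY$ avoid any two given letters.

Let $\Lambda=\Z[Q],$ and let $a\mapsto a^*$ be the anti-automorphism of $\Lambda$
inverting the elements of $Q.$ The coefficient of $1$ in $a^*a$ is the sum
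$\|a\|^2$ of the squares of the coefficients of $a.$ If $a\Lambda a=0,$ then
$(a^*a)^*(a^*a)=0,$ so $a^*a=0$ and $a=0.$ Hence $\Lambda$ is semiprime. It
follows that a product of finitely many ideals of $\Lambda$ is zero if and only if
their intersection is zero. In particular, the order of the factors in such a
zero product is immaterial. We shall also use repeatedly that no nonzero element
of a free $\Lambda$-module is fixed by an infinite subgroup of $Q.$

Let $E$ be the free left $\Lambda$-module with basis $(e_x: x\in\cX).$ We write
its elements as $u=\sum u_xe_x.$ Let $d:G\to E$ be the derivation given by the Fox
derivatives, and let $\ptl:E\to\Lambda$ be the module homomorphism with
$\ptl e_x=x-1.$ Thus
$$
dx=e_x,\qquad d(gh)=dg+g\,dh,\qquad \ptl(dg)=g-1 .
$$
By Magnus' theorem \cite{Magnus}, $d$ induces an injective map on $G/B'=F/R'$ and
a module isomorphism of $B/B'$ onto $M=\ker\ptl.$ Every derivation of $G$ in a
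$\Lambda$-module equals $\f\circ d$ for a unique $\Lambda$-homomorphism $\f.$
Therefore the pair $(E,d)$ does not depend on the basis, and $\Gamma$ acts on $E$
by $\alpha(dg)=d(\alpha g).$ If $\av\alpha$ is the automorphism of $Q$ and of
$\Lambda$ induced by $\alpha\in\Gamma,$ then
$$
\alpha(au)=\av\alpha(a)\,\alpha(u),\qquad \ptl(\alpha u)=\av\alpha(\ptl u)
\qquad(a\in\Lambda,\ u\in E).
$$
For $y\in\cX$ let $M_y$ be the submodule of $M$ generated by the elements $dr,$
where $r\in R$ is a word not involving $y.$ Note that $v_y=0$ for all $v\in M_y.$

\begin{Lem}\label{Ends}
Let $W$ be a free $\Lambda$-module, $\f:E\to W$ a $\Lambda$-homomorphism, and
$y,z$ distinct elements of $\cX.$

{\rm (i)} If $\f(M_y)=0,$ then there is a $w\in W$ such that $\f(u)=\ptl(u)w$
whenever $u_y=0.$

{\rm (ii)} If $\f(M_x)=0$ for all $x\in\cX,$ then there is a $w\in W$ such that
$\f(u)=\ptl(u)w$ for all $u\in E.$ In particular, $\f(M)=0.$

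{\rm (iii)} If $a\in W$ and $v_za=0$ for all $v\in M_y,$ then $a=0.$

{\rm (iv)} If $a\in\Lambda$ and $aM_y=0,$ then $a=0.$
\end{Lem}

\begin{proof}
(0). Let $\cZ\subseteq\cX$ be finite, with $|\cZ|\ge2$ and $Q_{\cZ}$ infinite. We
claim that $Q_{\cZ}$ has one end. It satisfies a nontrivial law, while by
Stallings' theorem \cite{St} a finitely generated group with infinitely many ends
has a nonabelian free subgroup. If $Q_{\cZ}$ had two ends, it would be virtually
infinite cyclic. Then $Q$ would not have finite exponent, so $R\le F'$ and
$Q_{\cZ}$ would map onto $\Z^2,$ which is impossible.

Hence $H^1(Q_{\cZ},\Z[Q_{\cZ}])=0.$ Since $Q_{\cZ}$ is finitely generated and $W$
is free over $\Z[Q_{\cZ}],$ every derivation of $Q_{\cZ}$ in $W$ has the form
$g\mapsto(g-1)w.$

(i). The map $\f\circ d$ induces a derivation of $Q_{\cX\setminus\{y\}}.$ Take a
set $\cY$ as in \eqref{Hyp} which avoids $y.$ For every letter
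$x\notin\cY\cup\{y\}$ the derivation is given on $Q_{\cY\cup\{x\}}$ by
$g\mapsto(g-1)w_x.$ The difference of any two of the elements $w_x$ is fixed by
$Q_{\cY},$ so they all equal the same element $w.$ Then $\f(e_x)=(x-1)w$ for all
$x\ne y.$

(ii). The elements provided by (i) for two letters $y,z$ differ by an element fixed
by the infinite group $Q_{\cX\setminus\{y,z\}}.$ So they coincide.

(iii). Apply (i) to $\f(u)=u_za.$ The element $w$ is fixed by
$Q_{\cX\setminus\{y,z\}},$ so $w=0$ and $a=\f(e_z)=0.$

(iv). For $v\in M_y$ we have $a\Lambda v_z=0,$ and hence $v_z\Lambda a=0.$ Now
apply (iii).
\end{proof}

Parts (i) and (ii) apply to $\av\alpha$-semilinear maps as well, because a free
module twisted by $\av\alpha$ is free. By (iv), the ring $\Lambda$ acts faithfully
on $M$; this is a special case of a theorem of Passi \cite{Passi}.

Since $R$ is free, $\gamma_k(B)/\gamma_{k+1}(B)$ is, for $k\le c,$ the $k$-th
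homogeneous component $L_k(M)$ of the free Lie ring on $M$ \cite[Ch.~5]{MKS}. We
have
$$
L_k(M)\le M^{\otimes k}\le E^{\otimes k},
$$
with tensor products over $\Z$ and the diagonal action of $Q.$ The module
$E^{\otimes k}$ is free, as $Q$ permutes its natural $\Z$-basis freely. A central
element of $G$ acts trivially on $M$ and so lies in $B.$ If it were nontrivial, it
would give a nonzero $Q$-fixed element of some $L_k(M).$ Thus {\it $G$ is
centerless for every $c\ge1$}, and we identify $G$ with the subgroup $\Inn G$ of
$\Gamma.$

Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $M.$ For $k\ge1$ let
$\Gamma_k$ be the kernel of its action on $G/\gamma_{k+1}(B),$ so that
$\Gamma_c=1.$ We call $\alpha\in\Gamma$ {\it unipotent} if $(\alpha-1)^jM=0$ for
some $j.$

Here is our supply of unipotent automorphisms. Take $y\in\cX,$ $v\in M_y$ and
$b\in B$ with $db=v.$ Let $t$ be the endomorphism of $G$ which sends $y$ to $by$
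and fixes the other letters. It is trivial on $Q$ and acts on $E$ as $1+e_{y,v},$
where
$$
e_{y,v}(u)=u_yv,\qquad e_{y,v}^2=0 .
$$
Compose $t,$ in either order, with an endomorphism built in the same way from $-v.$
The result is trivial on $Q$ and on $M,$ hence on every $L_k(M),$ and is therefore
bijective. So $t\in\Gamma.$ Automorphisms of this kind, relative to any basis of
$F,$ will be called {\it transvections}.

\begin{Lem}\label{Unip}
{\rm (i)} A unipotent automorphism acts trivially on $Q.$

{\rm (ii)} $\Gamma_0=B\Gamma_1.$

{\rm (iii)} For every transvection $t$ the group $\str{\Gamma_0,t}$ is nilpotent.
\end{Lem}

\begin{proof}
(i). Let $\alpha$ be unipotent and $g\in Q.$ As an operator on $M,$ the element
$\av\alpha^{\,s}(g)$ equals $\alpha^sg\alpha^{-s},$ which is a polynomial function
of $s\in\Z.$ Since $\Lambda$ acts faithfully on $M,$ some iterated difference of
the sequence $(\av\alpha^{\,s}(g))_{s\in\Z}$ vanishes in $\Lambda.$ So the
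coefficient of $g$ in $\av\alpha^{\,s}(g)$ is a polynomial in $s.$ It takes only
the values $0$ and $1,$ and so is constant. Hence $\av\alpha(g)=g.$

(ii). Clearly $B\Gamma_1\le\Gamma_0.$ Let $\alpha\in\Gamma_0.$ By (i), the map
$\alpha-1$ is $\Lambda$-linear on $E,$ and by Lemma \ref{Ends} (ii) we have
$\alpha u=u+\ptl(u)w$ for some $w\in E.$ Applying $\ptl,$ we see that $\ptl w$ is
fixed by $Q.$ Thus $w\in M.$ Choose $b\in B$ with $db=-w.$ Then
$$
d(bgb^{-1})=dg+(g-1)w=d(\alpha g)\qquad(g\in G),
$$
so $\alpha$ and $b$ act in the same way on $G/B'.$

(iii). On each $L_k(M)$ the transvection $t$ is a unipotent operator commuting
with $Q.$ Refine the series $G\ge B\ge\gamma_2(B)\ge\ldots$ by the preimages of
the submodules $(t-1)^jL_k(M).$ We get a finite series of normal subgroups of $G$
on whose factors both $\Gamma_0$ and $t$ act trivially. The stabilizer of such a
series is nilpotent by Kaloujnine's theorem.
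\end{proof}

For $c=1$ and under other hypotheses on $Q,$ part (ii) is a theorem of Dyer
\cite{Dyer}.

\begin{Prop}\label{Fit}
The group $\Gamma_0$ is the largest nilpotent normal subgroup of $\Gamma.$ In
particular, it is characteristic in $\Gamma.$
\end{Prop}

\begin{proof}
By Lemma \ref{Unip} (iii), $\Gamma_0$ is nilpotent. Suppose that $K$ is a nilpotent
normal subgroup of $\Gamma$ acting nontrivially on $M.$ The group $KB$ is nilpotent
by Fitting's theorem. So all sufficiently long products
\begin{equation}\label{Prods}
(\alpha_1-1)\cdots(\alpha_j-1)\qquad(\alpha_i\in K)
\end{equation}
vanish on $M.$ By Lemma \ref{Unip} (i), these products are $\Lambda$-linear on $E.$
Take the largest $j\ge1$ for which they do not all vanish on $M.$ Let $\Phi$ be the
set of products \eqref{Prods} of this length, and put
$V=\sum_{\f\in\Phi}\f(M).$ Then $V$ is a nonzero $\Gamma$-invariant submodule of
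$M,$ and $\f(V)=0$ for all $\f\in\Phi.$

Let $w\in V,$ $y\in\cX,$ $a=w_y$ and $\f\in\Phi.$ Since $V$ is invariant under
transvections, $av=e_{y,v}(w)\in V$ for all $v\in M_y.$ Hence
\begin{equation}\label{Kill}
a\Lambda\,\f(M_y)=0 .
\end{equation}
Let $z\ne y.$ Applying \eqref{Kill} to the element $av\in V$ and the letter $z,$ we
get
$$
a\Lambda v_z\Lambda\,\f(M_z)=0\qquad(v\in M_y).
$$
If $p$ is a coordinate of an element of $\f(M_z),$ we can reorder the factors to
obtain $v_z\,p\Lambda a=0$ for all $v\in M_y.$ So $p\Lambda a=0$ by Lemma
\ref{Ends} (iii). By \eqref{Kill} the same conclusion holds for $z=y.$

Thus for every $\lambda\in\Lambda$ the homomorphism $u\mapsto\f(u)_y\,\lambda a$
from $E$ to $\Lambda$ vanishes on all $M_z.$ By Lemma \ref{Ends} (ii) it vanishes
on $M.$ As $\f\in\Phi$ was arbitrary, $w'_y\Lambda a=0$ for all $w'\in V.$ Taking
$w'=w,$ we get $a\Lambda a=0,$ so $a=0.$ This shows that $V=0,$ a contradiction.
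\end{proof}

\begin{Prop}\label{Scalar}
Suppose that $\alpha\in\Gamma$ commutes on $M$ with all transvections. Then there
is a unique $f=f(\alpha)\in\Lambda$ such that $\alpha u=fu$ for all $u\in M.$
Moreover, $fg=\av\alpha(g)f$ for all $g\in Q.$
\end{Prop}

\begin{proof}
(a) Let $v,v'\in M_y.$ Then
$$
(\alpha v)_y\,v'=e_{y,v'}(\alpha v)=\alpha(e_{y,v'}v)=0,
$$
so $(\alpha v)_y=0$ by Lemma \ref{Ends} (iv). By Lemma \ref{Ends} (i), there is a
$w\in\Lambda$ such that $(\alpha u)_y=\av\alpha(\ptl u)w$ whenever $u_y=0.$ For
$u\in M$ apply this to $u-u_ye_y,$ whose image under $\ptl$ is $-u_y(y-1).$ We
obtain
\begin{equation}\label{Diag}
(\alpha u)_y=\av\alpha(u_y)f_y\qquad(u\in M),
\end{equation}
where $f_y=(\alpha e_y)_y-(\av\alpha(y)-1)w.$

(b) Let $x\ne y,$ and replace the letter $x$ of $\cX$ by $xy.$ Since
$d(xy)=e_x+xe_y,$ the $y$-coordinate of $u$ in the new basis is $u_y-u_xx.$ By (a)
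for the new basis, there is an $f'\in\Lambda$ with
$$
(\alpha u)_y-(\alpha u)_x\,x=\av\alpha(u_y-u_xx)f'\qquad(u\in M).
$$
In view of \eqref{Diag}, the semilinear map
$$
u\mapsto\av\alpha(u_y)(f_y-f')+\av\alpha(u_x)\bigl(\av\alpha(x)f'-f_xx\bigr)
$$
vanishes on $M.$ By Lemma \ref{Ends} (ii) it equals $\av\alpha(\ptl u)w'$ for some
$w'\in\Lambda.$ The map kills $e_z$ for $z\ne x,y,$ so $w'$ is fixed by an infinite
subgroup of $Q$ and $w'=0.$ Consequently
$$
f_xx=\av\alpha(x)f_y\qquad(x\ne y).
$$
As $|\cX|\ge3,$ all the $f_y$ equal one element $f,$ and $fg=\av\alpha(g)f$ for
$g\in Q.$ Now \eqref{Diag} says that $\alpha u=fu$ on $M.$ Uniqueness follows from
the faithfulness of $M.$
\end{proof}

\section{Relatively free groups $F/\gamma_{c+1}(R)$}

We keep the notation of the previous section. Let $\theta$ be an automorphism of
$\Gamma,$ and let $N=\theta(G)$ be the image of the group of inner automorphisms.
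We have to show that $N\le G.$ The first step settles the case $c=1.$ The passage
from $f$ to $f^*f$ in its proof is a device known from the normalizer problem for
group rings \cite{JM}.

\begin{Prop}\label{Top}
We have $N\Gamma_0=G\Gamma_0=G\Gamma_1.$
\end{Prop}

\begin{proof}
(a) Let $t$ be a transvection. By Lemma \ref{Unip} (iii) and Proposition
\ref{Fit}, the group $\str{\Gamma_0,\theta^{-1}(t)}$ is nilpotent. It contains $B,$
so $\theta^{-1}(t)$ is unipotent. By Lemma \ref{Unip} (i),
$$
[\theta^{-1}(t),G]\le B\le\Gamma_0 .
$$
Applying $\theta,$ we get $[t,N]\le\Gamma_0.$ So Proposition \ref{Scalar} applies
to every $\nu\in N.$ The map $\nu\mapsto f(\nu)$ is a homomorphism from $N$ to the
group of units of $\Lambda,$ and
\begin{equation}\label{Equiv}
f(\beta\nu\beta^{-1})=\av\beta(f(\nu))\qquad(\beta\in\Gamma).
\end{equation}
For $f=f(\nu)$ the relation $fg=\av\nu(g)f$ gives $gf^*=f^*\av\nu(g).$ Hence $f^*f$
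is central in $\Lambda.$

(b) Let $x,y\in\cX$ be distinct, and put $a=f(\theta x),$ $b=f(\theta y)$ and
$\zeta=a^*a.$ The elements $y,$ $xy,$ $x^2y$ are primitive, and so are conjugate in
$\Gamma.$ The same is then true of their images under $\theta.$ By \eqref{Equiv},
$$
\|b\|^2=\|ab\|^2=\|a^2b\|^2 .
$$
Since $\zeta$ is central, these three numbers are the coefficients of $1$ in
$b^*b,$ $\zeta b^*b$ and $\zeta^2b^*b.$ Therefore
$$
\|(\zeta-1)b\|^2=\|a^2b\|^2-2\|ab\|^2+\|b\|^2=0 .
$$
As $b$ is a unit, $\zeta=1.$ Then $\|a\|^2=1,$ that is, $a\in\pm Q.$

Thus $f(N)\le\pm Q.$ The sign of $f$ is a homomorphism on $N,$ and by
\eqref{Equiv} it takes the same value at $\theta x,$ $\theta y$ and $\theta(xy).$
So it is trivial. Hence $f(N)\le Q,$ which means that $N\le G\Gamma_0.$

This holds for every $\theta,$ and $\Gamma_0$ is characteristic. So $G\Gamma_0$ is
characteristic, and $N\Gamma_0=\theta(G\Gamma_0)=G\Gamma_0.$ Finally,
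$G\Gamma_0=G\Gamma_1$ by Lemma \ref{Unip} (ii).
\end{proof}

To descend along the lower central series of $B$ we need two lemmas. The first is a
standard application of the $\Delta$-method \cite[Ch.~4]{Passman}.

\begin{Lem}\label{Delta}
Let $a,p\in\Lambda.$ If $agp=0$ for all but finitely many $g\in Q,$ then $ap=0.$
\end{Lem}

\begin{proof}
Let $\Delta$ be the subgroup of elements of $Q$ with finitely many conjugates.
Write $a=a_0+a_1,$ with $a_0$ supported in $\Delta$ and $a_1$ outside it. The
centralizer $C$ of the support of $a_0$ has finite index in $Q.$ The elements $g$
for which $agp\ne0,$ or for which the supports of $g^{-1}a_1gp$ and $a_0p$ meet,
lie in finitely many cosets of subgroups of infinite index. By B.~H.~Neumann's
lemma such cosets cannot cover $C.$ For $g\in C$ outside them we have
$$
0=g^{-1}agp=a_0p+g^{-1}a_1gp,
$$
and the two summands have disjoint supports. So $a_0p=0.$ Applying this to
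$h^{-1}a$ for $h\in Q,$ we see that the part of $a$ supported in any coset
$h\Delta$ annihilates $p.$ Hence $ap=0.$
\end{proof}

\begin{Lem}\label{NoMaps}
Let $k\ge2$ and let $\f:E\to L_k(M)$ be a $\Lambda$-homomorphism. Suppose that the
restriction of $\f$ to $M$ commutes with all transvections acting trivially on
$G/G'.$ Then there is a $w\in L_k(M)$ such that $\f(u)=\ptl(u)w$ for all $u\in E.$
\end{Lem}

\begin{proof}
We regard $\f$ as a map into $E^{\otimes k}.$ For an operator $e$ on $E$ let
$e^{[k]}$ be the sum of the $k$ operators
$1\otimes\cdots\otimes e\otimes\cdots\otimes1.$

Fix $y\in\cX,$ $v\in M_y$ and $u\in M.$ For $g\in Q$ and $s\in\Z$ a transvection
built from $s(g-1)v$ is trivial on $G/G'.$ So for $e=e_{y,gv}-e_{y,v}$ we have
$$
\f\bigl((1+se)u\bigr)=(1+se)^{\otimes k}\f(u)\qquad(s\in\Z).
$$
Comparing the coefficients of $s,$ we get
\begin{equation}\label{Far}
u_y\,g\,\f(v)=e_{y,gv}^{[k]}\f(u)+\bigl(u_y\f(v)-e_{y,v}^{[k]}\f(u)\bigr).
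\end{equation}
Expand both sides in tensor products of elements of the $\Z$-basis
$\Omega=\{he_x\}$ of $E.$ Each summand of $e^{[k]}_{y,gv}$ changes only one tensor
factor, and $k\ge2.$ So there is a finite set $S\subseteq\Omega,$ independent of
$g,$ such that every basic tensor occurring on the right of \eqref{Far} has a
factor in $S.$ For all but finitely many $g,$ no basic tensor occurring on the left
has a factor in $S.$ Hence $u_y\,g\,\f(v)=0$ for all but finitely many $g.$

Applying Lemma \ref{Delta} to the coordinates of $\f(v)$ in the free module
$E^{\otimes k},$ we get $u_y\f(v)=0.$ This holds for all $u\in M,$ so $\f(v)=0$ by
Lemma \ref{Ends} (iii). Now Lemma \ref{Ends} (ii) gives $\f(u)=\ptl(u)w$ with
$w\in E^{\otimes k}.$

It remains to see that $w\in L_k(M).$ The submodule $L_k(M)$ is the common kernel
of some $\Lambda$-homomorphisms from $E^{\otimes k}$ to free modules. Indeed, the
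maps $1\otimes\cdots\otimes\ptl\otimes\cdots\otimes1$ cut out $M^{\otimes k}.$
Inside it $L_k(M)$ is a pure subgroup, and so is the kernel of $\omega-k,$ where
$\omega$ is the left-normed bracketing (the Dynkin--Specht--Wever criterion). Since
$(g-1)w\in L_k(M)$ for all $g\in Q,$ each of these homomorphisms sends $w$ to a
$Q$-fixed element, that is, to zero.
\end{proof}

\begin{Th}\label{MR1}
Let $F$ be a free group of finite or infinite rank with a basis $\cX,$ and let
$R\ne1$ be a fully invariant subgroup of $F.$ Suppose that some finite subset of
$\cX$ omitting at least two letters generates an infinite subgroup of $F/R.$ Then
the group $\Aut(F/\gamma_{c+1}(R))$ is complete for every $c\ge1.$
\end{Th}

\begin{proof}
(a) We show first that an element of $\Gamma$ acting trivially on $G/G'$ acts
trivially, by conjugation, on $N/N'.$ As $G/B'$ is centerless,
$G\cap\Gamma_1=B'.$ So there is a $\Gamma$-equivariant homomorphism
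$G\Gamma_1\to G/B'.$ By Proposition \ref{Top} it is defined on $N$ and induces a
surjection $N\to Q.$ The nontrivial relatively free group $Q$ is not perfect, so
the resulting equivariant map $N/N'\to G/G'$ is nonzero.

The kernel of this map corresponds under $\theta$ to a proper pure
$\Gamma$-invariant subgroup of the free abelian group $G/G'=F/F'.$ Since $\Gamma$
is transitive on the unimodular elements of $G/G',$ the kernel is zero. Thus $N/N'$
embeds equivariantly in $G/G',$ as required.

(b) We prove by induction on $k$ that $N\le G\Gamma_k$ for $1\le k\le c.$ The case
$k=1$ is Proposition \ref{Top}. Let $k\ge2$ and $N\le G\Gamma_{k-1}.$

For $\alpha\in\Gamma_{k-1}$ the map $g\mapsto\alpha(g)g^{-1}\gamma_{k+1}(B)$ is a
derivation of $G$ in $L_k(M).$ Write it as $\f_\alpha\circ d.$ Then
$\alpha\mapsto\f_\alpha$ is a $\Gamma$-equivariant homomorphism from $\Gamma_{k-1}$
to $\Hom_\Lambda(E,L_k(M))$ with kernel $\Gamma_k.$ As $G/\gamma_k(B)$ is
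centerless, $G\cap\Gamma_{k-1}=\gamma_k(B).$ If $b\in\gamma_k(B)$ has image $w$ in
$L_k(M),$ then
\begin{equation}\label{Inner}
\f_b(u)=-\ptl(u)w ,
\end{equation}
and this map vanishes on $M.$ Therefore the formula
$$
\eps(g\alpha)=\f_\alpha|_M\qquad(g\in G,\ \alpha\in\Gamma_{k-1})
$$
defines an equivariant homomorphism from $G\Gamma_{k-1}$ to the abelian group
$\Hom_\Lambda(M,L_k(M)).$

Let $\nu=g\alpha\in N.$ The restriction of $\eps$ to $N$ factors through $N/N'.$ So
by (a), the map $\f_\alpha|_M$ commutes with every transvection which is trivial on
$G/G'.$ By Lemma \ref{NoMaps} and \eqref{Inner}, $\f_\alpha=\f_b$ for some
$b\in\gamma_k(B).$ Hence $\nu\in G\Gamma_k.$

(c) For $k=c$ we get $\theta(G)\le G.$ So $\Inn G$ is characteristic in $\Gamma,$
and Burnside's criterion applies.
\end{proof}

\begin{Cor}\label{Cor1}
Let $F$ be a free group of finite or infinite rank $\ge3,$ and let $c\ge1.$

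{\rm (i)} The group $\Aut(F/\gamma_{c+1}(R))$ is complete for every fully invariant
subgroup $R\le F'.$ In particular, every non-nilpotent free polynilpotent group of
rank $\ge3$ has complete automorphism group.

{\rm (ii)} If $\rank F\ge4$ and the free Burnside group of rank two and exponent $e$
is infinite, then $\Aut(F/\gamma_{c+1}(F^e))$ is complete.
\end{Cor}

\begin{proof}
Condition \eqref{Hyp} holds with $|\cY|=1$ in (i) and with $|\cY|=2$ in (ii). The
remaining case $R=1$ of (i) is proved in \cite{DFo0,To:Towers}.
\end{proof}

\section{Free nilpotent groups}

We now take $R=F.$ In this section $F$ has a finite basis $x_1,\ldots,x_n$ with
$n\ge3,$ and
$$
G=F/\gamma_{c+1}(F),\qquad c=mn+1,\qquad m\ge1\text{ odd}.
$$
Our model is the infinite dihedral group, in whose tower every step adjoins a square
root of the generating translation (see \cite{Hulse}). We shall find an automorphism
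$u$ of $G$ which plays the part of this translation. The terms of the dihedral tower
are all isomorphic. Here, in contrast, $u$ is determined up to inversion by the
abstract group structure of each term, and so the roots of $u$ tell the terms apart.

Let $\Gamma=\Aut G$ and $H=G/G'.$ Let $L=\bigoplus_kL_k$ be the free Lie ring on
$H,$ and let $D_k=\Hom(H,L_{k+1})$ be the group of its derivations of degree $k.$ As
before, $\Gamma_k$ is the kernel of the action of $\Gamma$ on $G/\gamma_{k+1}(G).$
The following facts are standard \cite{And,MKS}. We have $\Gamma/\Gamma_1=\GL_n(\Z),$
$\Gamma_c=1,$ $[\Gamma_k,\Gamma_l]\le\Gamma_{k+l},$ and
$$
\Gamma_k/\Gamma_{k+1}\cong D_k\qquad(1\le k\le c-1)
$$
as $\GL_n(\Z)$-modules. Commutators induce the bracket of derivations. The inner
automorphisms by elements of $\gamma_k(G)$ give the subgroup $\ad L_k\cong L_k$ of
$D_k.$ The center of $G$ is $\gamma_c(G).$

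The space $D_k\otimes\Q$ is a rational representation of $\GL_n,$ homogeneous of
degree $k,$ and $\SL_n(\Z)$ is Zariski dense in $\SL_n.$ Hence $D_k\otimes\Q$ can
have nonzero $\SL_n(\Z)$-invariant vectors or linear forms only if $n$ divides $k.$
In that case $\GL_n$ acts on the invariants and on the coinvariants by $\det^{k/n}.$

We shall also use that $\PGL_n(\Z)$ is Zariski dense in the simple group
$\PGL_n(\mathbf C).$ Every nontrivial subnormal subgroup of $\PGL_n(\Z)$ is
therefore Zariski dense too. So it is not solvable, and its centralizer is trivial.

The automorphisms of $F$ of determinant $1$ form a perfect group, since $n\ge3.$ Let
$P$ be the normal closure of the image of this group in $\Gamma.$ Then $P$ is
perfect, contains $\Inn G$ and maps onto $\SL_n(\Z),$ and $\Gamma/P$ is solvable. Put
$P_k=P\cap\Gamma_k.$ The automorphisms $x_i\mapsto x_i[x_j,x_k]$ with $j,k\ne i$ and
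$x_i\mapsto x_jx_ix_j^{-1}$ show that $P_1/P_2=D_1.$ Fix an element
$\sigma\in\Gamma$ of determinant $-1.$

\begin{Lem}\label{P}
{\rm (i)} The centralizer $C$ of $P$ in $\Gamma$ is the group of
$\SL_n(\Z)$-invariants in $\Gamma_{c-1}\cong D_{c-1}.$ It is inverted by $\sigma,$
and $\rank C<\rank L_{c-1}.$ The group $\Gamma$ is centerless.

{\rm (ii)} The subgroup $T=\gamma_{c-1}(\Inn G)\cong L_{c-1}$ is characteristic in
$P.$ There is a homomorphism $\rho:\Aut P\to\GL(H),$ which on conjugations by
elements of $\Gamma$ is the natural map, such that every $\f\in\Aut P$ acts on $T$ as
$\rho(\f)$ acts on $L_{c-1}.$
\end{Lem}

\begin{proof}
(i). An automorphism centralizing $\Inn G$ is trivial modulo the center of $G,$ and
so lies in $\Gamma_{c-1}.$ This gives the description of $C.$ The group $\Gamma$ acts
on the torsion-free group $C$ by $\det^m.$ As $m$ is odd, $\sigma$ inverts $C,$ and
$\Gamma$ is centerless.

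An element of $C,$ viewed as an $\SL_n(\Z)$-map $H\to L_c,$ is determined by the
image of $x_1.$ This image has multidegree $(m+1,m,\ldots,m).$ Since
$L_c=\sum_i[x_i,L_{c-1}],$ the rank of that multihomogeneous component is at most the
sum of the ranks of $n$ distinct components of $L_{c-1},$ all of which involve $x_1.$
But $L_{c-1}$ has nonzero components not involving $x_1.$ Hence
$\rank C<\rank L_{c-1}.$

(ii). A nilpotent normal subgroup of $P$ maps into $\{\pm1\}\le\GL_n(\Z).$ By
Fitting's theorem it acts unipotently on $P_1/P_2=D_1,$ whereas $-1$ acts on $D_1$ as
$-1.$ So $P_1$ is the largest nilpotent normal subgroup of $P.$

Next, $P_2$ is the $(c-2)$-th term of the upper central series of $P_1.$ It is
contained in that term because $\Gamma_c=1.$ Conversely, let $\alpha\in P_1$ have a
nonzero image $\delta\in D_1,$ say $\delta(x_i)\ne0.$ The commutator of $\alpha$ with
the conjugation by $x_i$ has image $\pm\ad\delta(x_i)\ne0$ in $D_2.$ As $L$ is
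centerless, $c-3$ further commutators with suitable inner automorphisms give a
nonzero element of $D_{c-1}.$

Thus every $\f\in\Aut P$ acts on $D_1$ and permutes its $\SL_n(\Z)$-submodules. The
space $D_1\otimes\Q=(H^*\otimes\bigwedge^2H)\otimes\Q$ is the sum of
$(\ad H)\otimes\Q$ and an irreducible module of dimension $n(n+1)(n-2)/2>n.$ Also
$\ad H$ is a pure subgroup of $D_1.$ Therefore $\f$ preserves $\ad H\cong H.$ Let
$\rho(\f)$ be its restriction to this subgroup. It follows that $\f$ preserves
$(\Inn G)P_2$ and
$$
\gamma_{c-1}\bigl((\Inn G)P_2\bigr)=T .
$$
A commutator of weight $c-1$ in elements of $P_1$ depends only on their images in
$D_1.$ Hence $\f$ acts on $T$ as $\rho(\f)$ acts on $L_{c-1}.$
\end{proof}

The next lemma uses Klyachko's theorem \cite{Kl}. The multiplicity of the
irreducible $\GL_n$-module with diagram $\lambda$ (having at most $n$ rows) in
$L_k\otimes\Q$ equals the multiplicity of a faithful character of the group generated
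by a $k$-cycle in the irreducible $S_k$-module with diagram $\lambda.$ For $k>6$ it is
positive unless $\lambda$ is a single row or a single column.

\begin{Lem}\label{u}
There is a nontrivial $u\in C\cap P$ such that $\str u$ is characteristic in $P.$
\end{Lem}

\begin{proof}
1) {\it Suppose first that $m\ge3.$} By Klyachko's theorem the module $\det^m,$ whose
diagram is $(m^n),$ occurs in $L_{mn}\otimes\Q.$ So $T\cong L_{mn}$ contains an
element $u\ne1$ on which $\GL(H)$ acts by $\det^m.$ By Lemma \ref{P} (ii), it has the
required properties.

2) {\it Suppose now that $m=1.$} The rank of $C$ is the multiplicity of the diagram
$(2,1^{n-1})$ in $L_{n+1}\otimes\Q.$ The corresponding $S_{n+1}$-module, restricted to
the cyclic group of order $n+1,$ is the regular module with the sign character
removed. So $C$ is infinite cyclic. Since $C\cap P$ is the center of $P,$ it is enough
to show that $P_n$ has finite index in $\Gamma_n\cong D_n.$

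As $[P,\Gamma_k]\le P_k,$ the group $\SL_n(\Z)$ acts trivially on the quotient of $D_k$
by the image of $P_k.$ For $k<n$ this quotient is therefore finite. If it is infinite
for $k=n,$ we obtain a nonzero $\SL_n(\Z)$-invariant linear form $\lambda$ on
$D_n\otimes\Q$ which vanishes on all $[D_k,D_{n-k}],$ $0<k<n.$ We show that there is no
such form.

Let $w\ptl_i$ be the derivation sending $x_i$ to $w$ and the other letters to $0.$ The
form $\lambda$ vanishes on a monomial derivation $w\ptl_i$ unless $w$ contains $x_i$
twice and every other letter once. A permutation of the letters multiplies $\lambda$ by
its sign. The relevant elements $w$ are spanned by
$$
\str{p,q}_i=[p\cdot x_i,\ q\cdot x_i],
$$
where $p,q$ are associative words acting through $\ad,$ and $pq$ contains each letter
other than $x_i$ exactly once. If $p=p'x_jx_kp'',$ then
$$
\str{p'x_jx_kp'',q}_i\,\ptl_i-\str{p'x_kx_jp'',q}_i\,\ptl_i
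=\bigl[\,[x_j,x_k]\ptl_j,\ \str{p'x_jp'',q}_i\,\ptl_i\bigr].
$$
So $\lambda$ takes equal values on the two terms on the left. They differ by a
transposition of letters, so the values are also opposite. Hence
$\lambda(\str{p,q}_i\ptl_i)=0$ whenever $p$ or $q$ has length at least two. For $n\ge4$
this gives $\lambda=0.$

For $n=3$ the remaining values are
$\lambda(\str{x_j,x_k}_i\ptl_i)=a\sgn(j,k,i)$ for some $a\in\Q.$ Modulo terms already
known to be killed by $\lambda,$ we have
$$
\bigl[\,[x_2,x_3]\ptl_1,\ [x_1,[x_1,x_2]]\ptl_2\bigr]
\equiv2\str{x_1,x_3}_2\,\ptl_2+\str{x_2,x_3}_1\,\ptl_1 .
$$
Thus $0=-2a+a,$ and again $\lambda=0.$
\end{proof}

Put $A_1=\Gamma$ and $A_{k+1}=\Aut A_k.$ As $\Gamma$ is centerless, so are all the
$A_k,$ and we identify each of them with the group of its inner automorphisms:
$$
A_1\trianglelefteq A_2\trianglelefteq A_3\trianglelefteq\ldots
$$
By a lemma of Wielandt, $\Gamma$ has trivial centralizer in every $A_k$
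\cite[\S13.5]{Rob}.

\begin{Prop}\label{Rigid}
The subgroup $P$ is normal in every $A_k,$ and every isomorphism $\theta:A_l\to A_k$
maps $P$ onto $P.$
\end{Prop}

\begin{proof}
It suffices to prove the second statement assuming that $P$ is normal in $A_k$ and in
$A_l.$ Indeed, the case $k=l$ then shows that $P$ is normal in $A_{k+1},$ and the first
statement follows by induction.

By Lemma \ref{P} (ii), conjugation on $P$ gives surjections of $A_k$ and of $A_l$ onto
$\GL_n(\Z).$ Denote the first one by $\rho,$ and let $\rho':A_k\to\GL_n(\Z)$ be the
composition of the second one with $\theta^{-1}.$ Let $K$ and $K'$ be the preimages of
$\{\pm1\}$ under $\rho$ and $\rho'.$ Then
$$
A_k/K\cong A_k/K'\cong\PGL_n(\Z),
$$
and the groups $P\cap K$ and $\theta(P)\cap K'$ are solvable.

(a) We claim that $P\not\le K'.$ Otherwise the image of $\Gamma$ in $A_k/K'$ is a
solvable subnormal subgroup, so $\Gamma\le K'.$ The group $A_k$ acts on
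$\theta(T)\cong L_{c-1}$ through $\rho'.$ Hence every element of $\Gamma$ either
centralizes or inverts $\theta(T),$ and the perfect group $P$ centralizes it. Some
$\gamma\in\Gamma$ must invert $\theta(T),$ because $\Gamma$ has trivial centralizer in
$A_k.$ For $z\in\theta(T)\cap A_{i+1}$ we then have
$$
z^2=z\gamma z^{-1}\gamma^{-1}\in A_i .
$$
It follows that $\theta(T)\cap\Gamma$ has finite index in $\theta(T).$ But this
intersection lies in $C,$ whose rank is less than that of $L_{c-1}.$ This contradiction
proves the claim.

(b) The normal subgroup $[K,P]\le K\cap P$ is solvable, and so lies in $K'.$ Thus the
image of $K$ in $A_k/K'$ centralizes the image of $P,$ which by (a) is a nontrivial
normal subgroup. Hence $K\le K'.$ The group $\PGL_n(\Z)$ is finitely generated and
residually finite, hence Hopfian. So $K=K'.$

Now $P$ and $\theta(P)$ have the same image in $A_k/K,$ namely its commutator subgroup,
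which is perfect. The subgroup $P\cap\theta(P)\ge[P,\theta(P)]$ has this image too.
Therefore $P/(P\cap\theta(P))$ is a quotient of the solvable group $P\cap K.$ It is also
perfect, so it is trivial and $P\le\theta(P).$ In the same way $\theta(P)\le P.$
\end{proof}

\begin{Th}\label{MR2}
Let $G$ be a free nilpotent group of finite rank $n\ge3$ and class
$c\equiv n+1\pmod{2n}.$ Then the groups $\Aut G,$ $\Aut(\Aut G),\ldots$ are centerless
and pairwise non-isomorphic. In particular, none of them is complete, and the
automorphism tower of $G$ does not terminate in finitely many steps.
\end{Th}

\begin{proof}
By Lemma \ref{u} and Proposition \ref{Rigid}, every isomorphism $A_l\to A_k$ sends $u$
to $u^{\pm1}.$ In particular, $\str u$ is characteristic in $A_k.$ Define
$\chi:A_k\to\{\pm1\}$ by $aua^{-1}=u^{\chi(a)}.$ Then $\chi(\sigma)=-1,$ and $\chi$ is
invariant under $\Aut A_k.$

Call $v\in A_k$ a {\it root of depth $j$ in $A_k$} if $v^{2^j}=u$ and $\str v$ is normal
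in $A_k.$ Such an element has infinite order, and
$$
\chi(v)=1,\qquad ava^{-1}=v^{\chi(a)}\quad(a\in A_k).
$$

(a) {\it There is at most one root of a given depth in $A_k.$} Two such roots $v_1,v_2$
commute. So $v_1v_2^{-1}$ generates a normal cyclic $2$-subgroup of $A_k.$ If this
subgroup were nontrivial, its involution would be central in $A_k,$ which is impossible.
It follows that every automorphism of $A_k$ sends a root $v$ to $v^{\pm1}.$

(b) {\it If $A_k$ has a root $v$ of depth $j,$ then $A_{k+1}$ has a root of depth
$j+1.$} Define a map $w:A_k\to A_k$ by
$$
w(a)=\begin{cases}a,&\chi(a)=1,\\ va,&\chi(a)=-1.\end{cases}
$$
The rule $ava^{-1}=v^{\chi(a)}$ shows that $w$ is an automorphism and that $w^2$ is the
conjugation by $v.$ Thus $w^2=v$ in $A_{k+1}.$ If $\f\in A_{k+1}$ sends $v$ to $v^\eps,$
where $\eps=\pm1,$ then $\f w\f^{-1}=w^\eps.$ So $\str w$ is normal in $A_{k+1}$ by (a).

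(c) {\it If $A_{k+1}$ has a root $w$ of depth $j+1,$ then $A_k$ has a root of depth
$j.$} Indeed, $w^2=w\sigma w^{-1}\sigma^{-1}$ lies in $A_k.$

The roots in $A_1$ are centralized by the perfect group $P,$ and so lie in the finitely
generated free abelian group $C.$ Hence their depths have a maximum $j_1\ge0.$ By (b) and
(c), the maximal depth of a root in $A_k$ is $j_1+k-1.$ An isomorphism $A_l\to A_k$
preserves this maximal depth, since it sends $u$ to $u^{\pm1}.$ Therefore $k=l.$
\end{proof}

\begin{Rem}
The element $u$ transforms by the determinant, and so has no counterpart in infinite
rank. There the automorphism group of every nonabelian free nilpotent group is complete
\cite{To:nil}. Theorem \ref{MR2} also shows that some hypothesis such as \eqref{Hyp} is
needed in Theorem \ref{MR1}. Neither proof covers rank two: the first uses transvections
built from relations which omit a letter, and the second uses the perfect subgroup $P.$
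\end{Rem}

\end{document}
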